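\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Span}{\mathrm{span}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[C$^*$-diagonals in Cuntz algebras without classification]{C$^*$-diagonals in Cuntz algebras\\ without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Evington and Sibbel that each Cuntz algebra $\O_k$, $2\le k<\infty$, has a C$^*$-diagonal with Cantor spectrum. The diagonal is an inductive limit of copies of the standard Cartan subalgebra, with connecting maps built from a $3$-cycle. A computation with $4\times4$ matrices replaces K-theory and the Kirchberg--Phillips theorem. The construction also yields an untwisted principal groupoid model.
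\end{abstract}

\maketitle

\section*{Introduction}

A C$^*$-diagonal, in the sense of Kumjian (\cite{Ku86}), is a Cartan subalgebra whose pure states extend uniquely. In Renault's description of Cartan subalgebras by twisted \'etale groupoids (\cite{Re08}), unique extension means that the groupoid has no isotropy. The standard Cartan subalgebra $D_{k^\infty}$ of the Cuntz algebra $\O_k$ (\cite{Cu77}) fails this test for a visible reason: for each non-empty word $\kappa$, the isometry $S_\kappa$ fixes the point $\kappa\kappa\kappa\cdots$ of the spectrum.

Diagonals in purely infinite C$^*$-algebras have therefore been found indirectly, by building a principal groupoid and identifying its C$^*$-algebra through a classification theorem. This is the approach of Hjelmborg for $\O_2$ (see the account in \cite{SW24}) and of Brown, Clark, Sierakowski and Sims for many other Kirchberg algebras (\cite{BCSS16}). Sibbel and Winter used Kirchberg's $\O_2$-absorption theorem to obtain a diagonal with Cantor spectrum in $\O_2$ (\cite{SW24}). Evington and Sibbel then established the result that we reprove here.

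\begin{mainthm}[{\cite[Theorem A]{ES25a}}]\label{thm:A}
Let $2\le k<\infty$. Then $\O_k$ has a C$^*$-diagonal whose spectrum is a Cantor space.
\end{mainthm}

Our construction gives their groupoid version as well.

\begin{mainthm}[{\cite[Theorem B]{ES25a}}]\label{thm:B}
Let $2\le k<\infty$. Then $\O_k\cong C^*_r(\G)$ for a principal, second countable, locally compact, Hausdorff, \'etale groupoid $\G$ with Cantor unit space.
\end{mainthm}

The proof in \cite{ES25a} couples $\O_k$ to an odometer, shows that the result is a Kirchberg algebra satisfying the universal coefficient theorem (UCT), and computes its K-theory by the Pimsner--Voiculescu sequence. It then corrects the K-theory by a UHF tensor factor and applies the Kirchberg--Phillips theorem (\cite{Ki95,Ph00}). These models are studied further in \cite{ES25b}. Diagonals have since been constructed in all UCT Kirchberg algebras by Evington and Sibbel (\cite{ES26a,ES26b}) and by Oyetunbi and Yang (\cite{OY26}). Those theorems also depend on Kirchberg--Phillips, and they assert that the spectrum is finite-dimensional, not that it is a Cantor space.

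Our proof of Theorem~\ref{thm:A} uses only basic C$^*$-algebra theory and the simplicity of $\O_k$. To our knowledge it is the first to avoid classification, even for $k=2$. For each $d\ge1$, we write down an endomorphism $\psi_d$ of $\O_k$ that maps $D_{k^\infty}$ into itself and has two properties:
\begin{enumerate}[(1)]
\item for every word $\kappa$ of length $d$, the isometry $\psi_d(S_\kappa)$ normalises $D_{k^\infty}$ and has no fixed point;
\item $\psi_d$ is a pointwise limit of automorphisms.
\end{enumerate}
Now take the inductive limit of the pair $D_{k^\infty}\subseteq\O_k$, using each $\psi_d$ infinitely often. By (1), the limit subalgebra is a C$^*$-diagonal. By (2), the limit algebra is still $\O_k$. Property (1) is read off from a $3$-cycle on pairs of letters. Property (2) is obtained by perturbing this $3$-cycle by a plane rotation. The auxiliary Kirchberg algebras of \cite[Theorem C]{ES25a} play no role, and we do not reprove that theorem.

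Several ingredients have precedents. Inductive limits of Cartan pairs were developed by Barlak and Li (\cite{BL20,Li20}). Lemmas~\ref{lem:criterion} and~\ref{lem:intertwining} are standard arguments, included with proofs. Conti and Szyma\'nski characterised by a nilpotency condition when an endomorphism induced by a unitary matrix has an inverse of the same kind (\cite{CS11}); in Proposition~\ref{prp:automorphism}, a strict contraction takes the place of nilpotency. This step was suggested by asymptotic completeness of quantum Markov chains (\cite{KM00}) and forgetfulness of quantum channels (\cite{KW05}). The rotation is a Bogoliubov transformation of two fermions in Jordan--Wigner form. Fermions were used to study the shift on $M_{2^\infty}$ by Bratteli, Kishimoto, R{\o}rdam and St{\o}rmer (\cite{BKRS93}), whose work underlies R{\o}rdam's classification of inductive limits of even Cuntz algebras (\cite{Ro93}). We use no results from the papers cited in this paragraph.

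\subsection*{Structure of paper}
Section~\ref{sec:prelim} contains notation and two general lemmas. The maps $\psi_d$ are defined in Section~\ref{sec:construction}, where we prove an algebraic form of (1). Section~\ref{sec:approximation} proves (2). Theorems~\ref{thm:A} and~\ref{thm:B} follow in Sections~\ref{sec:diagonal} and~\ref{sec:groupoid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{subsec:notation}
Fix $2\le k<\infty$. The algebra $\O_k$ is universal for isometries $S_1,\dots,S_k$ with $\sum_iS_iS_i^*=1$, and it is simple (\cite{Cu77}). For a word $\mu$ of length $|\mu|=n\ge0$ in the letters $1,\dots,k$, put $S_\mu=S_{\mu_1}\cdots S_{\mu_n}$. We call $S_\mu S_\nu^*$ a \emph{monomial of degree} $|\mu|-|\nu|$. A non-zero product of monomials is a monomial, and degrees add. The monomials span a dense subalgebra. The projections $S_\mu S_\mu^*$ generate $D_{k^\infty}\cong C(\{1,\dots,k\}^\N)$.

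We regard $M_k^{\otimes n}$ as a subalgebra of $\O_k$ via $e_{\mu_1\nu_1}\otimes\cdots\otimes e_{\mu_n\nu_n}=S_\mu S_\nu^*$, so that $x=x\otimes1$. For $x\in M_k$, let $x^{(i)}$ denote $x$ placed in the $i$-th tensor factor. For $w\in M_k\otimes M_k$ and $i<j$, let $w^{(i,j)}$ denote $w$ placed in the factors $i$ and $j$. The shift $\sigma(x)=\sum_iS_ixS_i^*$ satisfies $S_ix=\sigma(x)S_i$ for all $x\in\O_k$, and it moves each tensor factor one place to the right.

Following \cite{Cu80}, a unitary $u\in\O_k$ defines a unital endomorphism $\lambda_u$ by $\lambda_u(S_i)=uS_i$. The relation $S_ix=\sigma(x)S_i$ gives
\begin{equation}\label{eq:lambda}
\lambda_u(S_\mu)=u_{|\mu|}S_\mu,\qquad\text{where } u_n=u\,\sigma(u)\cdots\sigma^{n-1}(u).
\end{equation}
In particular, $\lambda_u(x)=u_nxu_n^*$ for $x\in M_k^{\otimes n}$.

We call $\lambda_u$ \emph{permutative} if $u$ is a permutation matrix in some $M_k^{\otimes r}$. Each $u_n$ is then a permutation matrix, so it is a sum of monomials of degree $0$ and satisfies $u_nD_{k^\infty}u_n^*=D_{k^\infty}$. Say that $v$ \emph{normalises} a subalgebra $D$ if $vDv^*\cup v^*Dv\subseteq D$. By \eqref{eq:lambda}, a permutative endomorphism $\phi$ has the following properties:
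\begin{enumerate}
\item[(P1)] $\phi(D_{k^\infty})\subseteq D_{k^\infty}$, and each isometry $\phi(S_\mu)$ normalises $D_{k^\infty}$;
\item[(P2)] $\phi$ maps each monomial to a finite sum of monomials of the same degree.
\end{enumerate}
Permutative endomorphisms are closed under composition, as $\lambda_u\circ\lambda_v=\lambda_{\lambda_u(v)u}$.

\subsection{Cartan subalgebras and \texorpdfstring{C$^*$}{C*}-diagonals}
Let $A$ be a unital C$^*$-algebra and $D$ an abelian C$^*$-subalgebra containing $1_A$. Then $D$ is a \emph{Cartan subalgebra} if it is maximal abelian, its normalisers generate $A$, and it is the range of a faithful conditional expectation. It is a \emph{C$^*$-diagonal} if, in addition, each pure state of $D$ extends to exactly one pure state of $A$ (\cite{Ku86,Re08}).

We work with the self-adjoint subspace of \emph{off-diagonal} elements
\[
L(A,D)=\Span\{qxq': x\in A,\ q,q'\in D\text{ projections with }qq'=0\}.
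\]
If a partial isometry $v$ normalises $D$, then
\begin{equation}\label{eq:invariant}
v\,L(A,D)\,v^*\subseteq L(A,D).
\end{equation}
Indeed, $v^*v\in D$, so $vqxq'v^*=(vqv^*)(vxv^*)(vq'v^*)$, and the two outer factors are orthogonal projections in $D$. The following criterion is a variant of well-known facts about unique extension of states; compare \cite{ABG82,Ku86}.

\begin{lem}\label{lem:criterion}
Suppose that $A$ is simple and generated by partial isometries normalising $D$, and that $D+L(A,D)$ is dense in $A$. Then $D$ is a C$^*$-diagonal.
\end{lem}

\begin{proof}
Let $\chi$ be a character of $D$ and let $\omega$ be a state of $A$ extending it. If $q,q'\in D$ are orthogonal projections, then $\chi$ vanishes on one of them, so $\omega(qxq')=0$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{eq:state}
\omega(h+l)=\chi(h)\qquad(h\in D,\ l\in L(A,D)).
\end{equation}
By density, $\omega$ is the only state extending $\chi$, and it is therefore pure. It follows that $D$ separates the characters of any abelian C$^*$-subalgebra containing it. By Stone--Weierstrass, $D$ is maximal abelian.

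By \eqref{eq:state}, $\|h\|\le\|h+l\|$. Hence $h+l\mapsto h$ is well defined and extends to a norm one projection $E\colon A\to D$, that is, a conditional expectation. If $v$ is a normalising partial isometry, then so is $v^*$, and \eqref{eq:invariant} gives $E(v^*xv)=v^*E(x)v$ for all $x\in A$. The closed left ideal $J=\{x:E(x^*x)=0\}$ thus satisfies $Jv\subseteq J$ for all such $v$, so it is two-sided. Since $1\notin J$ and $A$ is simple, $J=0$. So $E$ is faithful.
\end{proof}

\subsection{Inductive limits}
We need an easy case of Elliott's approximate intertwining argument; see \cite[Section 2.3]{Ro02}. Pointwise limits are taken in norm.

\begin{lem}\label{lem:intertwining}
Let $B$ be a separable C$^*$-algebra. Suppose that each $\phi_n\colon B\to B$, $n\ge1$, is a pointwise limit of automorphisms. Then $\varinjlim(B,\phi_n)\cong B$.
\end{lem}

\begin{proof}
The canonical maps $\iota_n$ from $B$ to the limit are isometric and satisfy $\iota_{n+1}\phi_n=\iota_n$. Fix a dense sequence $(x_j)$ in $B$. We choose automorphisms $\beta_n$ and finite sets $F_n\subseteq B$ recursively, starting from $\beta_1=\id$ and $F_0=\emptyset$. Given $\beta_n$, put $\theta_n=\iota_n\beta_n$. Since $\theta_n(B)=\iota_n(B)$, there is a finite set $F_n\supseteq F_{n-1}\cup\{x_n\}$ with $\iota_i(x_j)\in\theta_n(F_n)$ for all $i,j\le n$. Choose $\beta_{n+1}$ within $2^{-n}$ of $\phi_n\beta_n$ on $F_n$.

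Then $\|\theta_{n+1}(x)-\theta_n(x)\|\le2^{-n}$ for $x\in F_n$, so $(\theta_n)$ converges pointwise to an isometric $^*$-homomorphism $\theta$. Each $\iota_i(x_j)$ is within $2^{1-n}$ of $\theta(B)$ for all large $n$. Hence $\theta$ is surjective.
\end{proof}

\section{The main construction}\label{sec:construction}

We now define the connecting maps and show that they make monomials off-diagonal. Write $L=L(\O_k,D_{k^\infty})$. By (P1) and \eqref{eq:invariant}, for every permutative $\phi$ and every word $\nu$,
\begin{equation}\label{eq:L}
\phi(L)\subseteq L\qquad\text{and}\qquad\phi(S_\nu)\,L\,\phi(S_\nu)^*\subseteq L.
\end{equation}

For each letter $a$, fix a letter $b\ne a$. Let $\pi_a$ be the $3$-cycle
\begin{equation}\label{eq:cycle}
(a,a)\longmapsto(b,a)\longmapsto(a,b)\longmapsto(a,a)
\end{equation}
on $\{1,\dots,k\}^2$, with all other pairs fixed. It has the property that
\begin{equation}\label{eq:key}
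\pi_a(i,j)=(j,i')\quad\Longrightarrow\quad i'=i\neq a.
\end{equation}
Indeed, the only pairs $(i,j)$ whose image begins with $j$ are $(b,a)$ and the fixed pairs $(i,i)$ with $i\ne a$.

Let $w_a\in M_k\otimes M_k$ be the matrix that permutes the standard basis vectors $\delta_i\otimes\delta_j$ of $\C^k\otimes\C^k$ according to $\pi_a$. For $d\ge1$, define permutative endomorphisms by
\begin{equation}\label{eq:psi}
\rho_{d,a}(S_i)=w_a^{(1,d+1)}S_i,\qquad\psi_d=\rho_{d,1}\circ\rho_{d,2}\circ\cdots\circ\rho_{d,k}.
\end{equation}
The positions $1$ and $d+1$ are chosen because, for any unitary $w\in M_k\otimes M_k$ and $u=w^{(1,d+1)}$, the factors of
\begin{equation}\label{eq:ud}
u_d=w^{(1,d+1)}w^{(2,d+2)}\cdots w^{(d,2d)}
\end{equation}
act on disjoint pairs of positions.

\begin{prp}\label{prp:off}
If $x$ is a monomial of degree $\pm d$, where $d\ge1$, then $\psi_d(x)\in L$.
\end{prp}

\begin{proof}
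First let $x=S_\kappa$ with $|\kappa|=d$. Writing $S_\kappa=\sum_{|\nu|=d}S_\kappa S_\nu S_\nu^*$ and using \eqref{eq:lambda} and \eqref{eq:ud}, we get
\[
\rho_{d,a}(S_\kappa)=\sum_{|\nu|=d}S_{\nu'}S_{\kappa'}S_\nu^*,\qquad\text{where }(\nu'_j,\kappa'_j)=\pi_a(\kappa_j,\nu_j)\text{ for }1\le j\le d.
\]
A term with $\nu'\ne\nu$ lies in $L$, because $S_{\nu'}S_{\nu'}^*$ and $S_\nu S_\nu^*$ are orthogonal. If $\nu'=\nu$, then \eqref{eq:key} shows that $\kappa'=\kappa$ and that $a$ does not occur in $\kappa$. Thus
\begin{equation}\label{eq:step}
\rho_{d,a}(S_\kappa)\in L+\sum_{\nu\in I_a}S_\nu S_\kappa S_\nu^*
\end{equation}
for a finite set of words $I_a$, which is empty if $a$ occurs in $\kappa$.

By \eqref{eq:L} and \eqref{eq:step}, a permutative $\phi$ satisfies $\phi(\rho_{d,a}(S_\kappa))\in L$ as soon as $a$ occurs in $\kappa$ or $\phi(S_\kappa)\in L$. Induction on $a$, starting at the first letter $\kappa_1$ of $\kappa$, now gives $\rho_{d,1}\circ\cdots\circ\rho_{d,a}(S_\kappa)\in L$ for $\kappa_1\le a\le k$. In particular, $\psi_d(S_\kappa)\in L$.

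In general, taking adjoints, we may assume that $x=S_\mu S_\kappa S_\nu^*$ with $|\mu|=|\nu|$ and $|\kappa|=d$. If $\mu\ne\nu$, then $x\in L$. If $\mu=\nu$, then $\psi_d(x)\in\psi_d(S_\nu)L\psi_d(S_\nu)^*$. In both cases \eqref{eq:L} gives $\psi_d(x)\in L$.
\end{proof}

\section{Approximation of \texorpdfstring{$\psi_d$}{psi(d)} by automorphisms}\label{sec:approximation}

Our aim is to make $\rho_{d,a}$ surjective by an arbitrarily small change of $w_a$. Fix $a,b$ as in \eqref{eq:cycle}. View vectors as columns, so that $\xi\eta^*$ is a rank one matrix, and put
\[
\eta_\pm=\frac{\delta_a\pm\delta_b}{\sqrt2},\qquad c=\eta_+\eta_-^*,\qquad p=e_{aa}+e_{bb},\qquad z=e_{bb}-e_{aa}.
\]
Note that $c$ generates $pM_kp\cong M_2$ as a C$^*$-algebra.

\begin{lem}\label{lem:rotation}
There is a continuous path of unitaries $w(t)\in1+pM_kp\otimes pM_kp$, $t\in\mathbb R$, with $w(0)=w_a$ and
\begin{equation}\label{eq:rotation}
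w(t)^*(c\otimes1)w(t)=\cos t\;z\otimes c+\sin t\;e_{ab}\otimes p+c\otimes(1-p).
\end{equation}
\end{lem}

\begin{proof}
The range $H$ of $p\otimes p$ has the orthonormal basis
\[
\xi_1=\delta_a\otimes\eta_+,\quad\xi_2=\delta_a\otimes\eta_-,\quad\xi_3=\delta_b\otimes\eta_+,\quad\xi_4=\delta_b\otimes\eta_-.
\]
By \eqref{eq:cycle}, $w_a$ is the identity on $H^\perp$ and satisfies
\[
w_a(\delta_a\otimes\eta_\pm)=\pm\eta_\pm\otimes\delta_a,\qquad w_a(\delta_b\otimes\eta_\pm)=\eta_\pm\otimes\delta_b.
\]
Hence $w_a^*(c\otimes p)w_a=\xi_3\xi_4^*-\xi_1\xi_2^*=z\otimes c$. Let $R_t$ be the rotation
\[
R_t\xi_2=\cos t\;\xi_2-\sin t\;\xi_3,\qquad R_t\xi_3=\sin t\;\xi_2+\cos t\;\xi_3,
\]
extended by the identity on $\{\xi_2,\xi_3\}^\perp$, and set $w(t)=w_aR_t^*$. Then
\begin{align*}
w(t)^*(c\otimes p)w(t)&=(R_t\xi_3)\xi_4^*-\xi_1(R_t\xi_2)^*\\
&=\cos t\,(\xi_3\xi_4^*-\xi_1\xi_2^*)+\sin t\,(\xi_1\xi_3^*+\xi_2\xi_4^*)\\
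&=\cos t\;z\otimes c+\sin t\;e_{ab}\otimes p.
\end{align*}
Finally, $w(t)$ is the identity on $H^\perp$, so it lies in $1+pM_kp\otimes pM_kp$ and commutes with $c\otimes(1-p)$.
\end{proof}

What matters in \eqref{eq:rotation} is that $c$ reappears in the second factor with a coefficient of norm less than one.

\begin{prp}\label{prp:automorphism}
Let $d\ge1$, $0<t<\pi/2$ and $u=w(t)^{(1,d+1)}$. Then $\lambda_u$ is an automorphism of $\O_k$. Consequently, $\psi_d$ is a pointwise limit of automorphisms.
\end{prp}

\begin{proof}
As $\O_k$ is simple, it suffices to show that the C$^*$-subalgebra $B=\lambda_u(\O_k)$ is all of $\O_k$. The endomorphism
\[
\Lambda(x)=\sum_{|\mu|=d}\lambda_u(S_\mu)\,x\,\lambda_u(S_\mu)^*=u_d\,\sigma^d(x)\,u_d^*
\]
of $\O_k$ maps $B$ into $B$. By \eqref{eq:lambda}, for $x,y\in M_k$ we have
\begin{equation}\label{eq:legs}
u_d\,x^{(d)}u_d^*=\lambda_u(x^{(d)})\qquad\text{and}\qquad u_d\,y^{(2d)}u_d^*=\Lambda(y^{(d)}).
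\end{equation}
Since $w(t)$ commutes with $p\otimes1$, \eqref{eq:ud} and \eqref{eq:legs} give $p^{(d)}=\lambda_u(p^{(d)})\in B$.

By \eqref{eq:ud} again, $u_d^*c^{(d)}u_d$ is the matrix \eqref{eq:rotation} placed in the positions $d$ and $2d$. Conjugating by $u_d$ and using \eqref{eq:legs}, we obtain
\[
c^{(d)}=\cos t\;\lambda_u(z^{(d)})\Lambda(c^{(d)})+\sin t\;\lambda_u(e_{ab}^{(d)})\Lambda(p^{(d)})+\lambda_u(c^{(d)})\Lambda(1-p^{(d)}).
\]
The last two summands lie in $B$, as does $\lambda_u(z^{(d)})\Lambda(y)$ for every $y\in B$. Therefore
\[
\dist(c^{(d)},B)\le\inf_{y\in B}\big\|\cos t\;\lambda_u(z^{(d)})\Lambda(c^{(d)}-y)\big\|\le\cos t\cdot\dist(c^{(d)},B).
\]
As $\cos t<1$, this forces $c^{(d)}\in B$. Hence $y^{(d)}\in B$ for all $y\in pM_kp+\C1$.

Now write $w(t)=\sum_{i,j}e_{ij}\otimes y_{ij}$, with $y_{ij}\in pM_kp+\C1$ by Lemma~\ref{lem:rotation}. Then $u=\sum_{i,j}S_i\,y_{ij}^{(d)}S_j^*$, so $S_i^*\lambda_u(S_j)=y_{ij}^{(d)}\in B$. It follows that
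\[
S_i^*=\sum_{j=1}^k\big(S_i^*\lambda_u(S_j)\big)\lambda_u(S_j)^*\in B
\]
for every $i$, and so $B=\O_k$.

As $t\to0$, these automorphisms converge to $\rho_{d,a}$ on the generators, hence pointwise. Since all the maps are isometric, the composites of such automorphisms for $a=1,\dots,k$ converge pointwise to $\psi_d$.
\end{proof}

\section{\texorpdfstring{C$^*$}{C*}-diagonals in Cuntz algebras}\label{sec:diagonal}

It remains to pass to the limit. Let $(d_n)_{n\ge1}$ be the sequence $1,1,2,1,2,3,\dots$, in which each positive integer occurs infinitely often. Set
\begin{equation}\label{eq:limit}
A=\varinjlim\big(\O_k\xrightarrow{\psi_{d_1}}\O_k\xrightarrow{\psi_{d_2}}\O_k\longrightarrow\cdots\big),\qquad D=\overline{\bigcup_{n\ge1}\iota_n(D_{k^\infty})},
\end{equation}
where $\iota_n\colon\O_k\to A$ are the canonical embeddings. For $m\ge n$ we have $\iota_n=\iota_m\circ\phi_{m,n}$ with $\phi_{m,n}$ permutative. By (P1) the union is increasing, so $D$ is a unital abelian C$^*$-subalgebra of $A$.

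\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition~\ref{prp:automorphism} and Lemma~\ref{lem:intertwining} give $A\cong\O_k$. In particular, $A$ is simple. We verify the other hypotheses of Lemma~\ref{lem:criterion}.

The isometries $\iota_n(S_i)$ generate $A$. By (P1), $\iota_n(S_i)=\iota_m(\phi_{m,n}(S_i))$ normalises $\iota_m(D_{k^\infty})$ for every $m\ge n$, so it normalises $D$.

Since $\iota_n(S_\mu S_\mu^*)\in D$, density of $D+L(A,D)$ will follow from
\begin{equation}\label{eq:off}
\iota_n(S_\mu S_\nu^*)\in L(A,D)\qquad\text{whenever }\mu\ne\nu.
\end{equation}
Note that $\iota_m(L)\subseteq L(A,D)$ for all $m$. If $|\mu|=|\nu|$, then $S_\mu S_\nu^*\in L$ already. Otherwise $S_\mu S_\nu^*$ has degree $\pm d$ for some $d\ge1$. Choose $m\ge n$ with $d_m=d$. By (P2) and Proposition~\ref{prp:off},
\[
\iota_n(S_\mu S_\nu^*)=\iota_{m+1}\big(\psi_d(\phi_{m,n}(S_\mu S_\nu^*))\big)\in\iota_{m+1}(L).
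\]
This proves \eqref{eq:off}, and so $D$ is a C$^*$-diagonal in $A$.

The algebra $D$ is unital, separable and generated by projections, so its spectrum is compact, metrisable and totally disconnected. Commuting projections at distance less than one are equal, so each projection of $D$ lies in some $\iota_n(D_{k^\infty})$. As $D_{k^\infty}$ has no minimal projections, neither has $D$. Thus the spectrum has no isolated points and is a Cantor space.
\end{proof}

\begin{rmk}
The diagonal can be placed inside the canonical UHF subalgebra $M_{k^\infty}\subseteq\O_k$, which is the fixed point algebra of the gauge action $\gamma_\zeta(S_i)=\zeta S_i$, $\zeta\in\mathbb T$. Indeed, the maps $\psi_d$ commute with $\gamma$, so $\gamma$ induces an action on $A$ that fixes $D$ pointwise. The automorphisms of Proposition~\ref{prp:automorphism} also commute with $\gamma$. If the $\beta_n$ in Lemma~\ref{lem:intertwining} are chosen as composites of these, then $\theta\colon\O_k\to A$ is equivariant, and $\theta^{-1}(D)\subseteq M_{k^\infty}$.
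\end{rmk}

\section{Groupoid models}\label{sec:groupoid}

For Theorem~\ref{thm:B}, we must show that the twist associated with \eqref{eq:limit} is trivial. This is the only place where Kumjian--Renault theory is used.

\begin{thm}[{\cite[Section 4, Theorem 5.9, Proposition 5.11]{Re08}}]\label{thm:Renault}
Let $D$ be a C$^*$-diagonal in a separable C$^*$-algebra $A$. Then $(A,D)\cong(C^*_r(\G,\Sigma),C_0(\G^{(0)}))$ for a twist $\Sigma$ over a principal, second countable, locally compact, Hausdorff, \'etale groupoid $\G$. Elements of $A$ may be viewed as continuous sections of the line bundle over $\G$ associated with $\Sigma$, with
\[
|x(g)|\le\|x\|,\qquad x^*(g)=x(g^{-1})^*,\qquad(xy)(g)=\sum_{hh'=g}x(h)y(h').
\]
Restriction to $\G^{(0)}$ is a conditional expectation $E\colon A\to D$. If $v$ normalises $D$, then the range and source maps $r,s$ are injective on $\{g:v(g)\ne0\}$.
\end{thm}

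A continuous multiplicative section of unit vectors trivialises the twist. We obtain one by gluing normalisers.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem~\ref{thm:Renault} to the pair \eqref{eq:limit}; then $\G^{(0)}$ is a Cantor space. Let $\V$ be the set of finite products of the elements $\iota_n(S_i)$ and their adjoints. Its elements are partial isometries normalising $D$, and its span is dense in $A$. By (P2), each $v\in\V$ is the image under some $\iota_m$ of a finite sum of monomials. Since $E$ is a $D$-bimodule map, it vanishes on $L(A,D)$. So \eqref{eq:off} shows that $E(v)\ge0$ for all $v\in\V$.

Suppose that $v,v'\in\V$ are both non-zero at $g\in\G$. As $s$ is injective on the set where $v$ is non-zero,
\[
v(g)^*v'(g)=E(v^*v')(s(g))\ge0.
\]
Taking $v'=v$ and noting that $v^*v$ is a projection in $D$, we see that $v(g)$ is a unit vector. The same holds for $v'(g)$. Two unit vectors in a line with non-negative inner product are equal, so $v(g)=v'(g)$.

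By density, the open sets $\{g:v(g)\ne0\}$, $v\in\V$, cover $\G$. Hence there is a continuous section $\tau$ of unit vectors with $\tau(g)=v(g)$ whenever $v\in\V$ and $v(g)\ne0$. Given composable $g,h$, choose $v,v'\in\V$ with $v(g)\ne0$ and $v'(h)\ne0$. Then $(vv')(gh)=v(g)v'(h)\ne0$, so $\tau(gh)=\tau(g)\tau(h)$. Thus $\Sigma$ is trivial, and $C^*_r(\G)\cong A\cong\O_k$.
\end{proof}

\end{document}
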